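\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\renewcommand{\thecorollary}{\thetheorem\alph{corollary}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\begin{center}
{\LARGE\bf On the rigidity of R-matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small
{\bf Abstract.}
We show that, for each $n$, the $n$-state vertex models that define virtual
link invariants yield only finitely many invariants of classical knots, each
with values in a number field. On classical links, the only continuous
parameters are eigenvalues raised to linking numbers.
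We also show that in each dimension there are only finitely many unitary
solutions of the Yang--Baxter equation, up to equivalence of their braid group
representations and an explicit rescaling of eigenvalues.
The proofs differentiate the Yang--Baxter equation and observe that four of
the six resulting terms cancel in any closed classical diagram.
}

\section{Introduction and survey of results}

Schrijver \cite{Sch} showed that the virtual link invariants that are partition
functions of $n$-state vertex models form an affine variety.
We refer to de la Harpe and Jones \cite{HJ} for vertex models, to Kauffman
\cite{Kau} for virtual links, and to Regts, Schrijver, and Sevenster \cite{RSS}
for the real case. In this paper we determine how the points of this variety
can vary on classical links.

If $n$ is unrestricted, such invariants are very strong. For instance, they
include the numbers of colourings by finite quandles, which Darn\'e \cite{Dar}
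showed to be equivalent to the profinite peripheral system; see also Biswas and
Singh \cite{BS}, who distinguish all oriented knots by counting finite
representations. For fixed $n$, the models come in continuous families, and one
might expect these families to give knot polynomials. We will see that they
never do.

Let $\F$ be an algebraically closed field of characteristic $0$ and let
$V=\F^n$. As in \cite{Sch}, a virtual link diagram is an abstract $4$-regular
graph with a crossing structure at each vertex. We orient its strands.
A crossing, turned so that both strands point upwards, is {\em positive} if the
strand starting at the bottom left goes over.
For invertible $R\in\End(V\otimes V)$, put $R$ at each positive crossing and
$R^{-1}$ at each negative one, as maps from bottom to top. Contracting along
the edges gives the {\em partition function} $f_R(G)$ of a diagram $G$, and a
tensor $f_R(T)$ for a tangle diagram $T$.

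We call $R$ an {\em R-matrix} if $f_R$ gives equal tensors on the two sides of
each oriented Reidemeister move. Let $\RR_n$ be the variety of complex
R-matrices. It is defined by rational equations of degree at most $3$ in the
$2n^4$ entries of $R$ and $R^{-1}$. The unoriented R-matrices of \cite{Sch}
are a special case. Our first result (Corollary \ref{knots}) is:
\begin{equation}\label{A}
\parbox{0.85\textwidth}{as $R$ runs through $\RR_n$, the restriction of $f_R$
to classical knots takes at most $3^{2n^4}$ different forms, each with values
in a number field.}
\end{equation}
It follows from Theorem \ref{links}, which describes the dependence on $R$ for
all classical links.

The second part of the paper concerns unitary operators $R$ on
$\C^n\otimes\C^n$ satisfying the Yang--Baxter equation
\begin{equation}\label{ybe}
R_1R_2R_1=R_2R_1R_2 .
\end{equation}
Throughout, $Y_i$ denotes $Y\in\End(V\otimes V)$ acting on factors $i$ and
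$i+1$. We call such $R$ a {\em unitary solution}. It need not belong to
$\RR_n$, even up to a scalar. It defines representations
$\rho_R:\sigma_i\mapsto R_i$ of the braid groups $B_k$ on $V^{\otimes k}$, and
two solutions are {\em equivalent} if these representations are equivalent for
every $k$. The classification up to equivalence is known for $R^2=I$ (Lechner,
Pennig, and Wood \cite{LPW}) and for $n=2$ (Dye \cite{Dye}, Conti and Lechner
\cite{CL}, building on Hietarinta \cite{Hie}).
For general $n$ we prove (Theorem \ref{finite}):
\begin{equation}\label{B}
\parbox{0.85\textwidth}{for each $n$ there is a finite list of unitary
solutions such that every unitary solution is equivalent to $RD$, where $R$ is
on the list and $D$ is a unitary polynomial in $R^2$ with
$D_1R_2^2=R_2^2D_1$.}
\end{equation}
Conversely, every such $RD$ is a unitary solution. In particular, there are
only finitely many equivalence classes with given eigenvalues.
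Theorem \ref{uknots} gives the unitary analogue of the finiteness in (\ref{A}).

These results are in the spirit of Ocneanu rigidity for fusion categories
(Etingof, Nikshych, and Ostrik \cite{ENO}) and of \c{S}tefan's finiteness
theorem for semisimple Hopf algebras \cite{Ste}. Those theorems average over
finitely many simple objects. The category generated by an R-matrix may have
infinitely many, and in (\ref{A}) it need not be semisimple.
For R-matrices coming from finite racks, the deformations were determined by
Etingof and Gra\~na \cite{EG} and Eisermann \cite{Eis}, by averaging over a
finite group.

\section{Bands}

Let $L\subset S^3$ be an oriented link with components $L_1,\ldots,L_m$.
A {\em band} on $L$ is a smoothly embedded square $[0,1]^2$ that meets $L$
exactly in its left and right sides, both traversed upwards by $L$.
It has {\em type} $(i,j)$ if its left side lies on $L_i$ and its right side on
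$L_j$; here $i=j$ is allowed. Up to isotopy, a band is determined by its
{\em core} $[0,1]\times\{\frac12\}$ and a framing of the core that is tangent
to $L$ at both ends. Two framings of one core differ by full twists.

Call a function $g$ on the bands on $L$ {\em transparent} if it is invariant
under isotopies preserving $L$, and if
\begin{equation}\label{transp}
\parbox{0.85\textwidth}{whenever a ball meets $L$ in three parallel upward
strands, $g$ takes the same value on the two bands from the first strand to the
third that pass in front of and behind the second.}
\end{equation}
The following is a relative of the familiar argument that link invariants of
order one are combinations of linking numbers.

\begin{theorem}\label{bands}
If $g$ is transparent, then $g(\beta)$ depends only on the type of $\beta$.
\end{theorem}

\begin{proof}
(i) {\em The core may pass through $L$.}
At the moment of passage, a thin neighbourhood of the core meets $L$ in three
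arcs. Deform the framing near the point of passage so that it agrees there with
the direction of $L$. Straightening the neighbourhood then gives the situation
of (\ref{transp}).

(ii) {\em A full twist may be added.}
Near the left end of the band, let $L$ be the $z$-axis, let the core run along
the positive $x$-axis, and let the framing be vertical. Turn a neighbourhood of
$L$ once about the $z$-axis. This is an isotopy, after which the core begins
with a horizontal spiral going once around $L$. Lift the outer part of the
spiral slightly and pull it across $L$, using (i). What remains is the original
core with one curl, still framed vertically. This is the original band with one
full twist.

(iii) {\em The core may pass through itself.}
Such a passage adds to the later of the two subarcs a finger that encircles the
earlier one. Slide the finger along the core to its left end, and then off that
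end. This requires only isotopies and two passages through $L$. Any change of
framing is harmless by (ii).

The possible pairs of ends of a core of type $(i,j)$ form a torus, or, if
$i=j$, a torus minus its diagonal. Both spaces are connected, and $S^3$ is
simply connected. So two cores of the same type are homotopic through arcs with
distinct ends on $L_i$ and $L_j$. A generic such homotopy is an isotopy, apart
from finitely many passages of the core through $L$ or through itself.
Now apply (i), (ii), and (iii).
\end{proof}

\section{Differentiating the partition function}

Let $R$ be an R-matrix over $\F$ and let $\partial$ be a derivation of $\F$,
applied to matrices entrywise. Put $X:=R^{-1}\partial R$. Then
\begin{equation}\label{der}
\partial R=RX\quad\text{and}\quad\partial(R^{-1})=-XR^{-1}.
\end{equation}
Differentiating (\ref{ybe}) and multiplying on the left by $(R_1R_2R_1)^{-1}$
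gives
\begin{equation}\label{six}
\begin{split}
&(R_2R_1)^{-1}X_1(R_2R_1)+R_1^{-1}X_2R_1+X_1\\
&\qquad=(R_1R_2)^{-1}X_2(R_1R_2)+R_2^{-1}X_1R_2+X_2 .
\end{split}
\end{equation}

Let $\beta$ be a band on a classical link $L$. Draw a diagram of $L$ on the
sphere $S^2$ in which $\beta$ is a small flat square, face up and disjoint from
the rest of the diagram. The complement of the square is a disk, containing the
diagram of a classical tangle $T_\beta$. Define
\begin{equation}\label{g}
g(\beta):=\tr\bigl(Xf_R(T_\beta)\bigr).
\end{equation}
This is the partition function of the diagram with $X$ inserted at $\beta$.
Here we use that the partition function depends only on the abstract graph, so
that it does not matter which point of $S^2$ is put at infinity.

The tangle $T_\beta$ is the part of $L$ outside a ball around $\beta$. Hence it
is determined by the isotopy class of $(L,\beta)$, up to isotopy fixing the
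boundary. Any two of its diagrams are related by Reidemeister moves inside the
disk. So $g(\beta)$ is well defined and invariant under isotopy, although $X$
itself cannot in general be slid under or over a strand.

\begin{theorem}\label{deriv}
The value $g(\beta)$ depends only on $L$ and the type $(i,j)$ of $\beta$.
Denoting it by $g_{ij}(L)$, one has
\begin{equation}\label{formula}
\partial f_R(L)=\sum_{i<j}\lk(L_i,L_j)\bigl(g_{ij}(L)+g_{ji}(L)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let a ball meet $L$ in three parallel upward strands, and insert (\ref{six})
there. Each of the six terms becomes the value of $g$ on a band in the ball.

In the first term on the left, strand $1$ moves over the other two, $X$ acts on
those two, and strand $1$ moves back. So this band is isotopic to the band of
the term $X_2$ on the right. Similarly, the band of the first term on the right
is isotopic to that of the term $X_1$ on the left. These four terms cancel.
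The remaining terms $R_1^{-1}X_2R_1$ and $R_2^{-1}X_1R_2$ are the bands from
strand $1$ to strand $3$ in front of and behind strand $2$, respectively.
So $g$ is transparent, and Theorem \ref{bands} gives the first assertion.

Choose a diagram of $L$ in which each component has writhe $0$. By the product
rule and (\ref{der}), $\partial f_R(L)$ is a sum over the crossings. A positive
crossing contributes $g(\beta)$, with $\beta$ just below it. A negative crossing
contributes $-g(\beta)$, with $\beta$ just above it. In both cases the left
side of $\beta$ lies on the strand that goes over. The signed number of
crossings of $L_i$ over $L_j$ is $\lk(L_i,L_j)$ if $i\neq j$, and $0$ if $i=j$.
This proves (\ref{formula}).
\end{proof}

\section{Finiteness}

Let $\Lambda$ be the set of eigenvalues of $R^2$. For a link with $m$
components, let $P$ be the set of pairs $ij$ with $1\leq i<j\leq m$.

\begin{theorem}\label{links}
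Let $R$ be an R-matrix over $\F$ and let $L$ be a classical link.
Then there are $c_a\in\F$ $(a\in\Lambda^P)$, algebraic over $\mathbb{Q}$, with
\begin{equation}\label{expansion}
f_R(L)=\sum_{a\in\Lambda^P}c_a\prod_{ij\in P}a_{ij}^{\lk(L_i,L_j)} .
\end{equation}
\end{theorem}

\begin{proof}
Choose disjoint bands $\beta_{ij}$ of type $(i,j)$ for $ij\in P$.
For $k\in\Z^P$, let $L(k)$ arise from $L$ by inserting
$k_{ij}-\lk(L_i,L_j)$ positive full twists of the two strands at $\beta_{ij}$.
So $L(k)$ has linking numbers $k_{ij}$, and $L$ is one of the $L(k)$.

Write $a^k:=\prod_{ij}a_{ij}^{k_{ij}}$. An {\em exponential polynomial} is a
function
\[
k\mapsto\sum_{a\in\Lambda^P}p_a(k)\,a^k
\]
on $\Z^P$, where the $p_a$ are polynomials. The function determines the $p_a$.
By the Jordan decomposition of $R^2$, the function $f_R(L(k))$ is an
exponential polynomial. So is $g_{ij}(L(k))$, for any derivation $\partial$,
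since it can be computed from one further band, disjoint from those chosen.

We claim that for $f_R(L(k))$ the polynomials $p_a$ are constant.
Fix all coordinates of $k$ except one, say $t$. Then
$f_R(L(k))=\tr(R^{2t}M)$, where $M=f_R(T)$ for a classical tangle $T$ with two
incoming ends at the bottom and two outgoing ends at the top. Turning $T$ once
about the vertical axis shows that it commutes with the full twist.
So $M$ commutes with $R^2$, and hence with the semisimple part $S$ and the
unipotent part $U$ of $R^2$. Therefore $S^t(U^t-I)M$ is nilpotent, and
$\tr(R^{2t}M)=\tr(S^tM)$. This is a linear combination of the functions
$\lambda^t$ ($\lambda\in\Lambda$) with coefficients independent of $t$.
The claim follows.

So $f_R(L(k))=\sum_ac_aa^k$ with $c_a\in\F$. By Theorem \ref{deriv}, for any
derivation $\partial$ of $\F$,
\[
\sum_a\Bigl(\partial c_a+c_a\sum_{ij\in P}k_{ij}\frac{\partial a_{ij}}{a_{ij}}\Bigr)a^k
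=\sum_{ij\in P}k_{ij}\bigl(g_{ij}(L(k))+g_{ji}(L(k))\bigr).
\]
On the right, the polynomial multiplying $a^k$ has constant term $0$.
Hence $\partial c_a=0$. An element of $\F$ that is killed by all derivations is
algebraic over $\mathbb{Q}$.
\end{proof}

\begin{corollary}\label{knots}
If $L$ is a classical knot, or a classical link with all linking numbers $0$,
then $f_R(L)$ is constant on each connected component of $\RR_n$.
Hence $\RR_n$ yields at most $N:=3^{2n^4}$ different invariants of such links,
and each of them takes its values in a number field of degree at most $N$.
\end{corollary}

\begin{proof}
Let $Y$ be an irreducible component of $\RR_n$. Apply Theorem \ref{links} to
the generic point of $Y$, with $\F$ an algebraic closure of $\C(Y)$.
It shows that the regular function $R\mapsto f_R(L)$ on $Y$ is algebraic over
$\mathbb{Q}$, hence constant. By B\'ezout's inequality (Heintz \cite{Hei}), a
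variety in $\C^d$ defined by equations of degree at most $3$ has at most $3^d$
irreducible components. This gives the bound $N$.

The automorphisms of $\C$ act on $\RR_n$, and so permute these invariants.
Hence each invariant is fixed by a subgroup of index at most $N$ of the
absolute Galois group of $\mathbb{Q}$.
\end{proof}

\begin{corollary}\label{spectrum}
For each $n$ and each finite $S\subset\C$, the $R\in\RR_n$ with all eigenvalues
in $S$ yield only finitely many invariants of classical links.
\end{corollary}

\begin{proof}
These $R$ form a closed subvariety. At the generic point of any of its
irreducible components, the right-hand side of (\ref{expansion}) belongs to
$\C$. So $f_R(L)$ is constant on that component.
\end{proof}

Linking numbers cannot be avoided. If $R(e_a\otimes e_b)=q_{ab}\,e_b\otimes e_a$
with all $q_{ab}\neq0$ and $q_{aa}=1$, then $R\in\RR_n$ and
\[
f_R(L)=\sum_{\kappa:\{1,\ldots,m\}\to\{1,\ldots,n\}}\ \prod_{i<j}
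\bigl(q_{\kappa(i)\kappa(j)}\,q_{\kappa(j)\kappa(i)}\bigr)^{\lk(L_i,L_j)} .
\]

The finitely many invariants need not be colouring numbers. Let
$e\in\End(V\otimes V)$ send $e_a\otimes e_b$ to
$\delta_{ab}\sum_ce_c\otimes e_c$, and let $A^2+A^{-2}=-n$. Then
$R=-A^{-2}I-A^{-4}e$ gives Kauffman's bracket \cite{Kau}, and
$f_R(K)=nJ_K(A^{-4})$, where $J_K$ is the Jones polynomial. On the other hand,
the Jones polynomial of the trefoil is not constant, so Corollary \ref{knots}
gives:

\begin{corollary}
For each $n$, only finitely many $t\in\C^*$ have the property that
$K\mapsto nJ_K(t)$ is the restriction to classical knots of $f_R$ for some
$R\in\RR_n$. All of them are algebraic.
\end{corollary}

The same holds for any nonconstant knot polynomial in one variable. So the
weights for turning that occur in Turaev's construction \cite{Tur} are
indispensable, however many states one allows.

The next consequence concerns the cocycle invariants of Carter, Elhamdadi, and
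Saito \cite{CES}. For quandles it also follows from \cite{EG}.

\begin{corollary}
Let $\phi$ be an integer-valued $2$-cocycle of a finite biquandle, normalized
so as to be invariant under the first Reidemeister move. Then each colouring of
a classical knot has total weight $0$.
\end{corollary}

\begin{proof}
Multiplying the biquandle operation by $z^\phi$ gives an R-matrix for each
$z\in\C^*$. Its partition function is the sum of $z^{\text{weight}}$ over all
colourings. By Corollary \ref{knots}, this does not depend on $z$.
\end{proof}

\section{Natural operators}

From now on, $V=\C^n$ and $R$ is a unitary solution of (\ref{ybe}).
Now $f_R$ is not available for arbitrary tangles. Positivity will take its
place.

Let $\tau$ be the normalized trace on $\End(V^{\otimes k})$, and put
$\langle y,z\rangle:=\tau(y^*z)$. We identify $y$ with $y\otimes I$, and write
$y^+:=I\otimes y$. Let $E$ and $E'$ be the normalized partial traces over the
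last and the first factor. Put $\chi_R(b):=\tau(\rho_R(b))$. Two unitary
solutions on $V\otimes V$ are equivalent if and only if they have the same
character $\chi_R$.

Let $U_k:=R_1R_2\cdots R_k$ and $U'_k:=R_1^{-1}R_2^{-1}\cdots R_k^{-1}$.
Call $y\in\End(V^{\otimes k})$ {\em natural} if
\begin{equation}\label{natural}
U_k\,y\,U_k^{-1}=y^+=U'_k\,y\,{U'_k}^{-1};
\end{equation}
that is, if a strand can pass under $y$ and over $y$.
The natural operators form a $*$-algebra $\NN_k$, which contains $\rho_R(B_k)$.
If $y\in\NN_k$, then $y\in\NN_{k+1}$, and hence
$y^+=U_kyU_k^{-1}\in\NN_{k+1}$.

The next theorem is a form of results of Conti and Lechner \cite{CL} on partial
traces. We include a direct proof.

\begin{theorem}\label{ptrace}
If $y\in\NN_{k+1}$, then $Ey$ and $E'y$ belong to $\NN_k$, and
$E'y=E(U_k^{-1}yU_k)$.
\end{theorem}

\begin{proof}
Let $z:=Ey$. Then $z^+=E(y^+)$, and
$U_k^{-1}y^+U_k=R_{k+1}yR_{k+1}^{-1}$ by (\ref{natural}).
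Since $z$ commutes with $R_{k+1}$,
\[
\langle z,U_k^{-1}z^+U_k\rangle=\langle z,U_k^{-1}y^+U_k\rangle
=\langle z,R_{k+1}yR_{k+1}^{-1}\rangle=\langle z,y\rangle=\langle z,z\rangle .
\]
As $U_k^{-1}z^+U_k$ and $z$ have the same norm, they are equal.
The same argument applies to $U'_k$. So $z\in\NN_k$.
Reversing the order of the tensor factors turns $R$ into another unitary
solution and interchanges the two conditions in (\ref{natural}). This gives
$E'y\in\NN_k$. Finally, for each $w\in\NN_k$,
\[
\tau(w\,E'y)=\tau(w^+y)=\tau(w\,U_k^{-1}yU_k)=\tau\bigl(w\,E(U_k^{-1}yU_k)\bigr).
\]
Both $E'y$ and $E(U_k^{-1}yU_k)$ belong to $\NN_k$, so they are equal.
\end{proof}

Consequently, if $X\in\End(V\otimes V)$ and $x$ is its orthogonal projection
onto $\NN_2$, then
\begin{equation}\label{replace}
\tau(X_iy)=\tau(x_iy)\quad\text{for all }y\in\NN_k\text{ and }i<k .
\end{equation}
Indeed, the partial trace of $y$ onto factors $i,i+1$ belongs to $\NN_2$.

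The counterpart of a transparent function is an element of the algebra
\[
\TT:=\{y\in\NN_2\mid y_1R_2^2=R_2^2y_1\}.
\]
It is invariant under conjugation by $R$. To see this, let $y\in\TT$.
By (\ref{natural}), $y_1$ commutes with $R_2R_1^2R_2$, hence with
$R_2R_1^2R_2^{-1}=R_1^{-1}R_2^2R_1$. So $R_1y_1R_1^{-1}$ commutes with $R_2^2$.
Moreover, for $y\in\TT$, (\ref{natural}) gives
\begin{equation}\label{y13}
R_1^{-1}y_2R_1=R_2y_1R_2^{-1}=R_2^{-1}y_1R_2=R_1y_2R_1^{-1}.
\end{equation}
In particular, $y_2$ commutes with $R_1^2$.

\section{The unitary case}

Consider a smooth path of unitary solutions with a constant number of distinct
eigenvalues. Write $R=\sum_a\lambda_aP_a$ for the spectral decomposition. Both
$\lambda_a$ and $P_a$ are smooth, and a dot denotes the derivative along the
path.

\begin{theorem}\label{upath}
The operator $x^0:=\sum_a(\dot\lambda_a/\lambda_a)P_a$ belongs to $\TT$.
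If $x^0=0$, then $\dot\chi_R(b)=0$ for each braid $b$.
\end{theorem}

\begin{proof}
Let $X:=R^{-1}\dot R$, so that (\ref{der}) and (\ref{six}) hold, and let $x$ be
the orthogonal projection of $X$ onto $\NN_2$. Substitute $x$ for $X$ in the
difference of the two sides of (\ref{six}). The result belongs to $\NN_3$, and
by (\ref{replace}) it is orthogonal to $\NN_3$. So (\ref{six}) holds for $x$.
Since $x$ is natural, four terms cancel, leaving
$R_1^{-1}x_2R_1=R_2^{-1}x_1R_2$. By naturality, the left-hand side is also
$R_2x_1R_2^{-1}$. Hence $x\in\TT$.

With $Y:=\sum_a\dot P_aP_a$ one has $\dot P_a=YP_a-P_aY$, and so
$X=x^0+R^{-1}YR-Y$. The orthogonal projections onto $\NN_2$ and $\TT$ commute
with conjugation by $R$, and $x^0\in\NN_2$. Hence $x^0$ is the component of $x$
that is fixed by this conjugation. It follows that $x^0\in\TT$, and that
\begin{equation}\label{cob}
x=x^0+R^{-1}yR-y\quad\text{for some }y\in\TT .
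\end{equation}

Now suppose $x^0=0$, and fix $k$. For $1\leq p<q\leq k$ define
\[
y_{pq}:=(R_{q-1}\cdots R_{p+1})\,y_p\,(R_{q-1}\cdots R_{p+1})^{-1}.
\]
So $y_{p,p+1}=y_p$ and $y_{p,q+1}=R_qy_{pq}R_q^{-1}$.
By (\ref{y13}), also $y_{pq}=R_p^{-1}y_{p+1,q}R_p$ if $q>p+1$.
Thus $y_{pq}$ is conjugate to $y_{q-1}$ by a word in $R_p,\ldots,R_{q-2}$, and
therefore commutes with $R_q^2$. It is conjugate to $y_p$ by a word in
$R_{p+1},\ldots,R_{q-1}$, and therefore commutes with $R_{p-1}^2$.

It follows that conjugation by $R_i$ interchanges $y_{pi}$ and $y_{p,i+1}$ for
$p<i$, and interchanges $y_{iq}$ and $y_{i+1,q}$ for $q>i+1$.
It fixes $y_{pq}$ if $\{p,q\}$ is disjoint from $\{i,i+1\}$. This is clear
unless $p<i<q-1$, and in that case it follows from
$R_i(R_{q-1}\cdots R_{p+1})=(R_{q-1}\cdots R_{p+1})R_{i+1}$.

So $J:=\sum_{p<q}y_{pq}$ satisfies
$R_i^{-1}JR_i-J=R_i^{-1}y_iR_i-y_i=x_i$, by (\ref{cob}). Equivalently,
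\[
R_ix_i=[J,R_i]\quad\text{and}\quad -x_iR_i^{-1}=[J,R_i^{-1}].
\]
Write $b\in B_k$ as a word in the $\sigma_i^{\pm1}$ and differentiate
$\chi_R(b)$, using (\ref{der}). By (\ref{replace}), each $X_i$ may be replaced
by $x_i$. The terms then add up to $\tau([J,\rho_R(b)])=0$.
\end{proof}

A {\em rescaling} of $R$ is an operator $RD$, where $D\in\TT$ is a unitary
polynomial in $R^2$. Each rescaling is a unitary solution. Indeed, put
$D_{13}:=R_1^{-1}D_2R_1=R_2^{-1}D_1R_2$, using (\ref{y13}). The two sides of
(\ref{ybe}) for $RD$ are
\[
R_1R_2R_1\cdot D_2D_{13}D_1\quad\text{and}\quad R_2R_1R_2\cdot D_1D_{13}D_2 .
\]
Now $D_1$ commutes with $R_2^2$, hence with $D_2$. Conjugating this relation by
$R_1$ and by $R_2$ shows that $D_{13}$ commutes with $D_1$ and with $D_2$.

The polynomials in $R^2$ that lie in $\TT$ form a unital algebra. So they are
the operators $\sum_ah_aP_a$ for which $h$ is constant on the classes of some
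partition $\pi(R)$ of the eigenvalues of $R$. Thus the rescalings of $R$ form a
torus, with one parameter for each class.

\begin{theorem}\label{finite}
For each $n$ there is a finite set of unitary solutions on $\C^n\otimes\C^n$
such that each unitary solution on $\C^n\otimes\C^n$ is equivalent to a
rescaling of one of them.
\end{theorem}

\begin{proof}
Split the set of unitary solutions according to three numbers: the number of
distinct eigenvalues of $R$, that of $R^2$, and the number of classes of
$\pi(R)$. This gives finitely many semialgebraic sets. Each has finitely many
connected components, and any two points of a component are joined in it by a
continuous, piecewise smooth path \cite{BCR}. So it suffices to show, for such
a path $R(s)=\sum_a\lambda_a(s)P_a(s)$ with $0\leq s\leq1$, that $R(1)$ is
equivalent to a rescaling of $R(0)$.

Along the path, each relation $\lambda_a=-\lambda_b$ holds always or never.
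Also $\pi(R(s))$, as a partition of the indices $a$, is constant. Indeed, for a
given partition, the condition that the sums of the $P_a(s)$ over its classes
are polynomials in $R(s)^2$ lying in $\TT$ is closed in $s$. For each $s$,
exactly one partition with the prescribed number of classes satisfies it.

If $\lambda_a=-\lambda_b$, then $\dot\lambda_a/\lambda_a=\dot\lambda_b/\lambda_b$.
So $x^0$ is a polynomial in $R^2$, and it lies in $\TT$ by Theorem \ref{upath}.
Hence $\dot\lambda_a/\lambda_a$, and therefore $\lambda_a(s)/\lambda_a(0)$,
depends only on the class of $a$. So
\[
R'(s):=\sum_a\lambda_a(0)P_a(s)
\]
is a rescaling of $R(s)$. It is a path of unitary solutions with constant
eigenvalues. By Theorem \ref{upath}, $R'(1)$ is equivalent to $R'(0)=R(0)$.

Let $p$ be a polynomial with $p(\lambda_a(0))=\lambda_a(1)$ for each $a$.
An operator on $V^{\otimes k}$ that intertwines all $R'(1)_i$ with the $R(0)_i$
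also intertwines their images under $p$. So $R(1)=p(R'(1))$ is equivalent to
$p(R(0))=\sum_a\lambda_a(1)P_a(0)$, which is a rescaling of $R(0)$.
\end{proof}

\begin{corollary}\label{order}
For each $n$ and each finite $S\subset\C$, the unitary solutions on
$\C^n\otimes\C^n$ with all eigenvalues in $S$ fall into finitely many
equivalence classes. In particular, this holds for the solutions of any given
finite order.
\end{corollary}

\begin{proof}
Equivalent solutions have the same eigenvalues, and a solution has only
finitely many rescalings with eigenvalues in $S$.
\end{proof}

\section{Knot invariants of unitary solutions}

Suppose that $ER=\alpha I$ with $\alpha\neq0$, and write $\alpha=|\alpha|\omega$.
For $b\in B_k$, let $w(b)$ be its exponent sum and $\hat b$ its closure.
By the theorems of Alexander and Markov \cite{Bir},
\begin{equation}\label{turaev}
Q_R(\hat b):=|\alpha|^{1-k}\omega^{-w(b)}\chi_R(b)
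\end{equation}
defines an invariant of oriented links. It is Turaev's invariant \cite{Tur},
normalized to be $1$ on the unknot.

\begin{theorem}\label{uknots}
For each $n$, the unitary solutions on $\C^n\otimes\C^n$ with nonzero scalar
partial trace yield only finitely many knot invariants $Q_R$.
\end{theorem}

\begin{proof}
These solutions form a semialgebraic set. So it suffices to show that
$\dot Q_R(K)=0$ for each knot $K$, along any smooth path in this set.
Put $X:=R^{-1}\dot R$.

Let $\mathcal{A}\subseteq\NN_2$ be the span of the operators $E^j\rho_R(c)$
with $j\geq0$ and $c\in B_{j+2}$. It is closed under taking adjoints.
By the last assertion of Theorem \ref{ptrace}, it contains the partial trace of
any $\rho_R(b)$ onto two consecutive factors.
Let $z=\sum_r\gamma_rE^{j_r}\rho_R(c_r)$ be the orthogonal projection of $X$
onto $\mathcal{A}$, and let $T_r$ be the tangle obtained by closing the last
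$j_r$ strands of $c_r$. For a band $\beta$ on a link $L$, define
\[
g(\beta):=\sum_r\gamma_r|\alpha|^{j_r}\omega^{w(c_r)}\,
Q_R(L\text{ with }T_r\text{ inserted at }\beta).
\]
This is invariant under isotopy. If $b\in B_k$ and $\beta_i$ is the band on
$\hat b$ between strands $i$ and $i+1$ just below $b$, then
\begin{equation}\label{gb}
\tau(\rho_R(b)X_i)=\tau(\rho_R(b)z_i)=|\alpha|^{k-1}\omega^{w(b)}g(\beta_i).
\end{equation}
For $i=k-1$, the second equality follows from (\ref{turaev}). The other cases
reduce to this one: conjugating $b$ by $\sigma_i\sigma_{i+1}$ replaces $i$ by
$i+1$ in the middle term, as $z$ is natural, and also in the last term, by
isotopy.

Any link can be made into a closed braid while keeping fixed a small ball that
contains three parallel strands, since Alexander's procedure alters only arcs
that run the wrong way around the axis. So by (\ref{gb}) we may insert
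(\ref{six}) in such a ball. As in the proof of Theorem \ref{deriv}, it follows
that $g$ is transparent. By Theorem \ref{bands}, $g$ takes one value $g(K)$ on
all bands on the knot $K$.

Let $K=\hat b$ with $b\in B_k$, and let $w:=w(b)$. By (\ref{der}) and
(\ref{gb}), $\dot\chi_R(b)=w|\alpha|^{k-1}\omega^wg(K)$. Let $u$ and $v$ be the
logarithmic derivatives of $|\alpha|$ and $\omega$. Then (\ref{turaev}) gives
\[
\dot Q_R(K)+(k-1)u\,Q_R(K)=w\bigl(g(K)-v\,Q_R(K)\bigr).
\]
One positive and one negative stabilization of $b$ together increase $k$ by $2$
and preserve $w$. For the unknot this gives $u=0$. So the left-hand side is
$\dot Q_R(K)$, which does not depend on $b$. Since one stabilization changes
$w$, both sides are $0$.
\end{proof}

Our proofs do not produce the finite lists, and they do not settle the
conjecture of Rowell and Wang \cite{RW} that unitary solutions of finite order
give braid group representations with finite image. For each dimension and
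order, Corollary \ref{order} leaves finitely many cases of it.

We do not know whether Corollary \ref{spectrum} extends to all enhanced
Yang--Baxter operators of \cite{Tur}, once the eigenvalues of the enhancement
are prescribed as well.

\end{document}
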